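# Coupling methods for strong approximation in sampling without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the units of a finite population are drawn one at a time without replacement, the running total is close to a Brownian bridge. For independent draws, the best accuracy of a Gaussian approximation is given by the theorems of Komlós, Major and Tusnády and of Sakhanenko. Without replacement, the general couplings available leave an error of about $N^{1/4}$ for a population of size $N$. The rate $\log N$ has been reached only for populations with values in a fixed finite set. We prove the analogue of Sakhanenko's inequality for every real-valued population, with absolute constants. The error is of order $\log N$ under an exponential moment condition, and of order $N^{1/p}$ under a moment condition of order $p>2$. Neither rate can be improved. The proof generates the order of the draws by a multistage design in which the selections at each stage are conditionally independent. We deduce a coupling of sampling with and without replacement with logarithmic error, and a strong approximation for exchangeable variables.

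## 1. Introduction

The running total of a sample drawn without replacement is the basic process in sequential audits and in permutation tests for a change point. Its weak limit is a Brownian bridge [15]. Weak convergence says little about small sample sizes, short windows or moving boundaries, and for these one needs a coupling with a small uniform error. For independent variables with an exponential moment, Komlós, Major and Tusnády [10] constructed a coupling with error $O(\log N)$. Whether this rate holds for sampling without replacement from an arbitrary population has, to our knowledge, remained open. We show that it does.

Our approach resembles the strategy of Hájek [8] and Chauvet [5], in which a dependent design is coupled with a design whose selections are independent, and results for the second are transferred to the first. Their algorithms correct an independent sample by a complementary sample. In Hájek's algorithm this correction can involve about $\sqrt N$ units, so it moves the total by about $N^{1/4}$. That is negligible for a central limit theorem, but too large here. We therefore use a link that needs no correction. If the units are paired at random and one member of each pair is selected by a fair coin, the result is exactly a simple random sample of half the population. Given the pairs, the selections are independent. Repeating this within each half produces the whole order of the draws.

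The notation and the moment conditions are given in Section 2. In Section 3, we review earlier approximations, describe the coupling and state the main theorem. In Section 4, we derive the rates under weaker moment conditions, show that they are optimal, and treat sampling with replacement and exchangeable variables. The proofs are collected in Section 5.

## 2. Framework

Let $U=\{1,\ldots,N\}$ be a population carrying real values $y_1,\ldots,y_N$, not all equal, with mean $\mu$. Put
$$
x_i=y_i-\mu,\qquad \sigma^2=\frac1N\sum_{i\in U}x_i^2,\qquad \|x\|_p=\Big(\sum_{i\in U}|x_i|^p\Big)^{1/p}.
$$
The units are drawn one at a time, uniformly and without replacement. Let $X_j$ be the value of $x$ at the $j$th draw, and let $S_n=X_1+\cdots+X_n$. The first $n$ draws form a simple random sample without replacement (SI), and $NS_n/n$ is the error of its Horvitz–Thompson estimator.

Let $Z_1,\ldots,Z_N$ be independent $\mathcal N(0,\sigma^2)$ variables with average $\bar Z$, and let $G_n=\sum_{j\le n}(Z_j-\bar Z)$. Then $(G_n)$ is distributed as $\sigma\sqrt N$ times a Brownian bridge observed at the times $n/N$. The error of a coupling of $X$ and $Z$ is
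$$
\Delta=\max_{0\le n\le N}|S_n-G_n|.
$$

The tails of the population are measured by the unique $\tau>0$ such that
$$
\sum_{i\in U}x_i^2e^{|x_i|/\tau}=2\sum_{i\in U}x_i^2. \tag{2.1}
$$
By Jensen's inequality and $\sum|x_i|^3\ge N\sigma^3$, we have
$$
\sigma/\log2\le\tau\le\|x\|_\infty/\log2. \tag{2.2}
$$
Since $e^t-1\le te^t\le e^{2t}-1$ for $t\geq0$, Sakhanenko's condition
$$
\lambda\sum_{i\in U}|x_i|^3e^{\lambda|x_i|}\le\sum_{i\in U}x_i^2 \tag{2.3}
$$
holds for $\lambda=1/(2\tau)$, and it implies $\tau\le1/\lambda$.

Our inequalities hold for every population. To express them as rates, we consider a sequence of populations with $N\to\infty$, under one of the following assumptions.

**H1:** $\sigma$ is bounded away from zero, and $N^{-1}\sum_{i\in U}e^{t|x_i|}$ is bounded for some fixed $t>0$.

**H2:** $N^{-1}\sum_{i\in U}|x_i|^p$ is bounded for some fixed $p>2$.

Under (H1), condition (2.3) holds for a fixed $\lambda>0$, so $\tau$ is bounded. Neither assumption restricts the number of distinct values, their spacing or their skewness.

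The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. We write $\Phi$ for the standard normal distribution function.

## 3. Strong approximation for SI sampling

For independent and identically distributed variables, the optimal rates are $\log N$ under an exponential moment and $o(N^{1/p})$ under a moment of order $p$; see [10, 13]. Sakhanenko [16, 17] gave versions with explicit dependence on the distributions. These results apply to a random population on average, but not to a given population.

For a given population, Shorack [18] and Einmahl and Mason [7] obtained weighted approximations by Skorokhod embedding, a method whose error is at best of order $N^{1/4}$. Chatterjee [4] obtained the rate $\log N$ for exchangeable variables with values $\pm1$ by Stein's method; see also [11]. The closest result to ours is that of Bhattacharjee and Goldstein [2]. They extended Chatterjee's theorem to values in a fixed finite set, with constants depending on that set. Dimitrov and Wu [6] treat random walks conditioned on their endpoint, under regularity assumptions on the step distribution. Ye and Austern [19] give computable bounds for bounded independent variables, with an additional logarithmic factor.

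We use the dyadic scheme of [10] and, as in [2, 4], we condition on the values present in each block. Two further devices remove the restrictions on the population. Random pairing reduces each split to a sum of independent signs. Such symmetrization is classical, and conditioning on random swaps was recently used by Zhilova [20] for Berry–Esseen bounds. The second device is a rule that sets large values aside when too many of them fall in one block.

### 3.1. Independent selections within pairs

Let $d_1,\ldots,d_h$ be real numbers, let $\varepsilon_1,\ldots,\varepsilon_h$ be independent fair signs, and put $D=\sum_j\varepsilon_jd_j$ and $V=\sum_jd_j^2$. Let $\Theta$ be uniform on $(0,1)$ and independent of the signs. On the event $\{D=z\}$, define $\xi$ by
$$
\Phi(\xi)=\Pr(D<z)+\Theta\Pr(D=z). \tag{3.1}
$$
Then $\xi$ is standard normal. The following is a weighted form of Tusnády's inequality. Its proof is the usual exponential tilting argument; see [14] for inequalities of this type.

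**Proposition 3.1.** *Almost surely, $|D|\le C\sqrt V(1+|\xi|)$. If $V>0$, then also*
$$
|D-\sqrt V\,\xi|\le C\Big(\frac1V\sum_jd_j^4\Big)^{1/2}(1+\xi^2).
$$

Only the fourth powers of the weights appear in this bound. It will therefore be enough to control a fourth moment in each block.

### 3.2. A coupling procedure between SI sampling and a Gaussian bridge

We rescale $x$ so that $\tau=1/10$. By (2.2), $\sigma^2<1/200$. Put
$$
m_\ell=\lfloor N/2^\ell\rfloor,\qquad L=\min\{\ell\ge0:m_\ell\sigma^2\le1\}.
$$
The positions $\{1,\ldots,N\}$ form the block of depth $0$. A block $I$ of depth $\ell<L$ has $m_\ell$ consecutive positions. Its children $I^-$ and $I^+$ consist of its first and its last $m_{\ell+1}$ positions. When $m_\ell$ is odd, one middle position belongs to neither child. Blocks of depth $L$ are called terminal. We write $U_I$ for the set of units allocated to $I$.

For $u\ge1$, define the class $\mathcal C_u=\{i:2^{u-1}<|x_i|\le2^u\}$. We say that $\mathcal C_u$ *overflows* a block $I$ of size $m$ if
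$$
|\mathcal C_u\cap U_I|>2^{-5u}m\sigma^2 .
$$
For $i\in U_I$, the *retained value* $x_i^I$ is $0$ if $i$ belongs to a class that overflows $I$ or an ancestor of $I$. Otherwise $x_i^I=x_i$. Values with $|x_i|\le1$ are always retained.

---

**Algorithm 3.1.** A coupling procedure for SI sampling and a Gaussian bridge

1. Allocate all of $U$ to the block of depth $0$.
2. Treat the nonterminal blocks in order of depth, with new independent randomness for each. For a block $I$ of size $m$, put $h=\lfloor m/2\rfloor$ and proceed as follows.
   - (a) If $m$ is odd, draw one unit uniformly from $U_I$ and give it the middle position.
   - (b) Divide the other $2h$ units into pairs $(i_j,i_j')$ with $i_j<i_j'$, all pairings being equally likely.
   - (c) Draw independent fair signs $\varepsilon_1,\ldots,\varepsilon_h$. If $\varepsilon_j=1$, allocate $i_j$ to $I^-$ and $i_j'$ to $I^+$. Otherwise do the reverse.
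   - (d) Put $d_j=x^I_{i_j}-x^I_{i_j'}$ and $D_I=\sum_j\varepsilon_jd_j$. Define $\xi_I$ by (3.1), with the $d_j$ held fixed.
3. Arrange the units of each terminal block in a uniformly random order. Let $X_j$ be the original value $x_i$ of the unit in position $j$.
4. For nonterminal $I$, put $e_I=(\mathbf 1_{I^-}-\mathbf 1_{I^+})/\sqrt{2|I^-|}\in\mathbb R^N$. Let $Z^\circ$ be an independent standard Gaussian vector, projected on the orthogonal complement of the $e_I$. Take $Z=\sigma(\sum_I\xi_Ie_I+Z^\circ)$.

---

**Proposition 3.2.** *Under Algorithm 3.1, $X_1,\ldots,X_N$ are successive draws without replacement, and $Z_1,\ldots,Z_N$ are independent $\mathcal N(0,\sigma^2)$ variables.*

The overflow rule affects only the Gaussian variables. Its purpose is to ensure that a large value contributes to the error once, when it is set aside, and not again at each later stage.

**Theorem 3.1.** *There is an absolute constant $c>0$ such that, for every population, the coupling of Algorithm 3.1 satisfies*
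$$
E\exp(c\Delta/\tau)\le2+\sigma\sqrt N/\tau. \tag{3.2}
$$
*In particular, for every $t\geq0$,*
$$
\Pr\Big[\Delta>\frac\tau c\big\{\log(2+\sigma\sqrt N/\tau)+t\big\}\Big]\le e^{-t}.
$$

Inequality (3.2) remains true when $\tau$ is replaced by any larger number. This follows from Jensen's inequality and from $(2+at)^{1/a}\le2+t$ for $a\ge1$ and $t\ge0$.

Under (H1), we obtain $\Delta=O_P(\log N)$. The error is then negligible against the standard deviation of $S_n$ whenever $\min(n,N-n)/\log^2N\to\infty$. For every population, (2.2) gives $E\Delta\le C\|x\|_\infty\log N$.

## 4. Further rates and other sampling schemes

### 4.1. Polynomial moments and optimality

The same coupling gives the finite population counterpart of the moment inequality in [17].

**Theorem 4.1.** *For each $p>2$ there is a constant $C_p$, depending only on $p$, such that under Algorithm 3.1*
$$
E\exp(c\Delta/\|x\|_p)\le C_p .
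$$
*Hence $\Delta=O_P(N^{1/p})$ under (H2). If in addition $\|x\|_\infty=o(N^{1/p})$, then $\Delta=o_P(N^{1/p})$.*

The next result shows that the rates cannot be improved. Part (i) adapts an argument of Bártfai [1].

**Proposition 4.1.** *Consider any couplings of $X$ and $Z$, with $N\to\infty$.*

*(i) If $\|x\|_\infty\le b\sigma$ for a fixed $b$, then $\Pr\{\Delta\ge\sigma\log N/(10b)\}\to1$.*

*(ii) If $\sigma$ is bounded and $\|x\|_\infty/\sqrt{\log N}\to\infty$, then $\Pr(\Delta\ge\|x\|_\infty/3)\to1$.*

Assumption (H2) allows one value of order $N^{1/p}$, so part (ii) matches Theorem 4.1.

### 4.2. Sampling with replacement

Let $X_1',\ldots,X_N'$ be the values of $x$ in $N$ uniform draws with replacement (SIR), with average $\bar X'$. The SI–SIR coupling of [5] gives a negligible error for one sample size, when the sampling fraction tends to zero. After centering, the two designs can be coupled for all sample sizes at once.

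**Theorem 4.2.** *The SI and SIR draws can be coupled so that*
$$
E\exp\Big\{\frac c\tau\max_{n\le N}\Big|S_n-\sum_{j\le n}(X_j'-\bar X')\Big|\Big\}\le2+\sigma\sqrt N/\tau .
$$

### 4.3. Exchangeable variables

Let $Y_1,\ldots,Y_N$ be exchangeable real random variables, with empirical mean $\bar Y$ and empirical variance $\hat\sigma^2=N^{-1}\sum_j(Y_j-\bar Y)^2$.

**Theorem 4.3.** *On a suitable probability space there is a standard Brownian bridge $B$, independent of the empirical distribution of the $Y_j$, such that for every $p>2$*
$$
E\max_{n\le N}\Big|\sum_{j\le n}(Y_j-\bar Y)-\hat\sigma\sqrt N\,B(n/N)\Big|^p\le C_p\,N\,E|Y_1-\bar Y|^p .
$$
*Moreover, (3.2) holds conditionally on the empirical distribution when $\hat\sigma>0$, with $\sigma$ and $\tau$ computed from that distribution.*

This covers random walks conditioned on their endpoint, with no regularity assumption on the steps. It also covers the multistage designs of [5] with SI sampling at the first stage, since the estimated totals of the primary units, listed in order of selection, are exchangeable.

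## 5. Proofs of results

We use repeatedly the following standard fact. If $Ee^{\theta\zeta}\le e^{C\theta^2}$ for all real $\theta$, then $Ee^{c\zeta^2}\le2$ for some $c$ depending only on $C$. It applies to any sum $\sum_j\varepsilon_jd_j$ with $\sum_jd_j^2\le C$.

### 5.1. Proof of Proposition 3.1

The case $V=0$ is trivial, so take $V=1$. Put $a^2=\sum_jd_j^4\le1$. By the Cauchy–Schwarz inequality, $\sum_j|d_j|^3\le a$. By symmetry, we may assume that $D$ takes a value $z\ge0$. With $\Psi=1-\Phi$, equation (3.1) gives
$$
\Pr(D>z)\le\Psi(\xi)\le\Pr(D\ge z). \tag{5.1}
$$
Since $\Pr(D\ge z)\le e^{-z^2/2}$ and $\Psi(\xi)\ge ce^{-\xi^2}$, we have $z\le C(1+|\xi|)$. This is the first assertion.

Let $c_0$ be a small absolute constant. If $a(1+z)>c_0$, then $1\le Ca(1+|\xi|)$, and hence $|z-\xi|\le C(1+|\xi|)\le Ca(1+\xi^2)$. We may therefore assume that $a(1+z)\le c_0$.

Let $\psi(\theta)=\sum_j\log\cosh(\theta d_j)$. For $\theta\ge0$, we have $1-\psi''(\theta)=\sum_jd_j^2\tanh^2(\theta d_j)$, so that
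$$
0\le1-\psi''(\theta)\le a^2\theta^2,\qquad 0\le\theta-\psi'(\theta)\le a^2\theta^3,\qquad 0\le\theta^2/2-\psi(\theta)\le a^2\theta^4. \tag{5.2}
$$
For $c_0$ small, there is therefore $\theta\in[z,2z]$ with $\psi'(\theta)=z$ and $s^2:=\psi''(\theta)\in[1/2,1]$.

Consider the probability with density $e^{\theta D-\psi(\theta)}$. Under it, the terms of $D$ are independent, and $D$ has mean $z$ and variance $s^2$. The third absolute central moments of the terms sum to at most $8a$. By the Berry–Esseen theorem, the distribution function of $D-z$ is within $Ca$ of that of $\mathcal N(0,s^2)$. The function $w\mapsto e^{-\theta w}1(w>0)$ has total variation at most $2$. Thus
$$
\Pr(D>z)=e^{\psi(\theta)-\theta z}\{M(\theta s)+O(a)\},\qquad M(w)=e^{w^2/2}\Psi(w).
$$
The same expression holds for $\Pr(D\ge z)$.

On $[0,\infty)$, the function $\log M$ is Lipschitz and $M(w)\ge c/(1+w)$. By (5.2),
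$$
|\theta s-z|\le2a^2\theta^3,\qquad \psi(\theta)-\theta z+z^2/2=\{\psi(\theta)-\theta^2/2\}+(\theta-z)^2/2=O(a^2\theta^4).
$$
For $c_0$ small, both probabilities in (5.1) are therefore equal to $\Psi(z)\exp[O\{a(1+z)^3\}]$. It follows that
$$
|\log\Psi(\xi)-\log\Psi(z)|\le Ca(1+z)^3 .
$$
The function $\log\Psi$ is decreasing, and its derivative is at most $-c(1+z)$ on the interval $|w-z|\le(1+z)/2$. For $c_0$ small, $\xi$ must lie in this interval. Hence $|\xi-z|\le Ca(1+z)^2\le Ca(1+\xi^2)$. ∎

### 5.2. Proof of Proposition 3.2

The allocation of units to positions does not use their values, and its law is invariant under relabelling of the units. It is therefore a uniform permutation.

The retained values in $I$ are known when $I$ is treated. Given all earlier draws and steps 2(a) and 2(b) in $I$, the variable $\xi_I$ is standard normal. The $\xi_I$ are thus independent standard normal variables. The vectors $e_I$ are orthonormal, so $Z/\sigma$ is a standard Gaussian vector. ∎

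### 5.3. Proof of Theorem 3.1

We begin with three lemmas. The proof of the first uses the exchangeable pair argument of Chatterjee [3].

**Lemma 5.1.** *Let the real numbers $z_1,\ldots,z_{2h}$, $h\ge2$, be paired uniformly at random, and let $Q$ be the sum of the products within pairs. Then*
$$
EQ=\frac{(\sum z_i)^2-\sum z_i^2}{2(2h-1)},\qquad Ee^{\theta(Q-EQ)}\le\exp\Big(\theta^2\sum z_i^4\Big)\quad(\theta\in\mathbb R).
$$

*Proof.* Two given indices are paired with probability $1/(2h-1)$, which gives the mean.

Choose two of the pairs uniformly, with values $(\alpha,\beta)$ and $(\gamma,\delta)$. Pair these four indices in one of the two other ways, chosen uniformly, and call the new sum $Q'$. Then $(Q,Q')$ is exchangeable. Given the two pairs, the mean of $Q'-Q$ is $(\alpha+\beta)(\gamma+\delta)/2-\alpha\beta-\gamma\delta$. Summing this over the $\binom h2$ choices gives
$$
\tfrac14\Big\{\Big(\sum z_i\Big)^2-\sum z_i^2\Big\}-(h-\tfrac12)Q .
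$$
With $f=Q-EQ$ and $f'=Q'-EQ$, we therefore have
$$
E(f'-f\mid\text{pairing})=-\lambda f,\qquad \lambda=\frac{2h-1}{h(h-1)}\ge\frac2h .
$$
Also $(f'-f)^2\le4(\alpha^4+\beta^4+\gamma^4+\delta^4)$, so $E\{(f'-f)^2\mid\text{pairing}\}\le8h^{-1}\sum z_i^4$.

Let $\varphi(\theta)=Ee^{\theta f}$. For $\theta\ge0$, exchangeability gives
$$
\varphi'(\theta)=\frac1{2\lambda}E\{(f-f')(e^{\theta f}-e^{\theta f'})\}\le\frac\theta{2\lambda}E\{(f-f')^2e^{\theta f}\}\le2\theta\varphi(\theta)\sum z_i^4 .
$$
Integrate this inequality, and apply the same argument to $-f$. ∎

**Lemma 5.2.** *Let $z_1,\ldots,z_m$ be arranged in a uniformly random order, and let $\rho$ be the largest absolute partial sum of the centered values $z_i-\bar z$. Then $\rho\le\zeta(\sum z_i^2)^{1/2}$ for a variable $\zeta$ with $Ee^{c\zeta^2}\le C$.*

*Proof.* Centering reduces $\sum z_i^2$, so we may assume that $\bar z=0$. Generate the order from independent uniform times $t_i\in(0,1)$. Then
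$$
\rho=\sup_t\Big|\sum_iz_i\{1(t_i\le t)-t\}\Big| .
$$
Let $\phi$ be nonnegative, convex and increasing. Symmetrization, followed by Lévy's inequality conditionally on the $t_i$ (see [12]), gives
$$
E\phi(\rho)\le E\phi\Big(2\sup_t\Big|\sum_i\varepsilon_iz_i1(t_i\le t)\Big|\Big)\le2E\phi\Big(2\Big|\sum_i\varepsilon_iz_i\Big|\Big).
$$
Take $\phi(w)=\exp(cw^2/\sum z_i^2)$. ∎

From now on $\tau=1/10$. Fix a chain of blocks $I_0\supset I_1\supset\cdots\supset I_L$, where $I_\ell$ has depth $\ell$. For $1\le\ell\le L$, the mass set aside in $I_\ell$ is
$$
r_\ell=\sum_{i\in U_{I_\ell}}\big|x_i^{I_{\ell-1}}-x_i^{I_\ell}\big| .
$$

**Lemma 5.3.** *No class overflows $I_0$, and $E\exp(r_1+\cdots+r_L)\le e^L$.*

*Proof.* Put $n_u=|\mathcal C_u|$ and $\kappa_{u\ell}=2^{-5u}m_\ell\sigma^2$. By (2.1), $n_u4^{u-1}e^{5\cdot2^u}\le2N\sigma^2$. Hence
$$
n_um_\ell/N\le8^{u+1}e^{-5\cdot2^u}\kappa_{u\ell}. \tag{5.3}
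$$
For $\ell=0$ this gives $n_u<\kappa_{u0}$, which is the first assertion.

A class contributes to $\sum_\ell r_\ell$ only in the first block of the chain that it overflows. Each of its units in that block contributes at most $2^u$. Thus
$$
e^{\sum_\ell r_\ell}\le\prod_{u\ge1}\Big\{1+\sum_{\ell=1}^L\ \sum_{J\subset\mathcal C_u,\ |J|>\kappa_{u\ell}}e^{2^u|J|}\,1(J\subset U_{I_\ell})\Big\}.
$$
Suppose that $q$ distinct units are required to lie in specified blocks of the chain, of sizes $m^{(1)}\le\cdots\le m^{(q)}$. Since the blocks are nested, this has probability
$$
\prod_{j=1}^q\frac{(m^{(j)}-j+1)_+}{N-j+1}\le\prod_{j=1}^q\frac{m^{(j)}}N .
$$
The classes are disjoint, so expanding the product gives
$$
Ee^{\sum_\ell r_\ell}\le\prod_{u\ge1}\Big\{1+\sum_{\ell=1}^L\sum_{q>\kappa_{u\ell}}\binom{n_u}q\Big(\frac{e^{2^u}m_\ell}N\Big)^q\Big\}.
$$
By $\binom nq\le(en/q)^q$ and (5.3), the term of index $q$ is at most
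$$
\big(e\,8^{u+1}e^{-4\cdot2^u}\big)^q\le2^{-(u+1)q}.
$$
The product is therefore at most $\prod_{u\geq1}(1+L2^{-u})\le e^L$. ∎

We now prove the theorem in four steps. For a block $I$ of size $m$, define
$$
A=\sum_{i\in U_I}x_i^I,\qquad T=\sum_{i\in U_I}(x_i^I)^2,\qquad K=T+m\sigma^2,\qquad H=\sqrt K-\sqrt{2m\sigma^2}.
$$
Thus $A$ and $H$ measure how far the mean and the variance of the block are from those of the population. By Lemma 5.3, $A=H=0$ for $I_0$.

The retained values larger than $1$ in absolute value have fourth powers summing to at most $\sum_{u\ge1}2^{4u}2^{-5u}m\sigma^2=m\sigma^2$. Consequently,
$$
\sum_{i\in U_I}(x_i^I)^4\le K,\qquad T\le m+m\sigma^2\le2m. \tag{5.4}
$$

**Step 1: The error in one split.** Let $I$ be nonterminal, so that $K\ge m\sigma^2>1$ and $m>200$. Let $x_*$ be the retained value of the middle unit, with $x_*=0$ if $m$ is even. Write $D=D_I$ and $\xi=\xi_I$, and put
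$$
V=\sum_jd_j^2,\qquad W=2h\sigma^2,\qquad Q=\sum_jx^I_{i_j}x^I_{i_j'} .
$$
Let $\bar Q$ be the mean of $Q$ over the pairings in step 2(b), and put $\tilde Q=Q-\bar Q$. We claim that
$$
|D-\sqrt W\xi|\le C\big(1+\xi^2+H^2+A^2/m+\tilde Q^2/K\big). \tag{5.5}
$$

We first compare $V$ with $W$. We have
$$
V-W=(T-m\sigma^2)+(m-2h)\sigma^2-x_*^2-2\bar Q-2\tilde Q .
$$
Here $|T-m\sigma^2|=|K-2m\sigma^2|\le3|H|\sqrt K$, and $x_*^2\le\sqrt K$ by (5.4). Lemma 5.1 and $T\le2m$ give $|\bar Q|\le C(1+A^2/m)$. Also, $A^2/m\le T\le K$ implies $A^2/m\le\sqrt K\,|A|/\sqrt m$. Hence
$$
\frac{|V-W|}{\sqrt K}\le C\Big(1+|H|+\frac{|A|}{\sqrt m}+\frac{|\tilde Q|}{\sqrt K}\Big). \tag{5.6}
$$

Suppose that $V\ge K/8$. By (5.4), $\sum_jd_j^4\le8K\le64V$. Proposition 3.1 then gives
$$
|D-\sqrt W\xi|\le C(1+\xi^2)+|V-W|\,|\xi|/\sqrt V\le C\{1+\xi^2+(V-W)^2/K\}.
$$

Suppose now that $V<K/8$. The first assertion of Proposition 3.1 and $W\le K$ give
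$$
|D-\sqrt W\xi|\le C\sqrt K(1+|\xi|)\le C(K+\xi^2).
$$
If $m\sigma^2\ge K/3$, then $W\ge K/6$ and $W-V\ge K/24$. Otherwise $H\ge(1-\sqrt{2/3})\sqrt K$. In both situations, $K\le C\{H^2+(V-W)^2/K\}$.

In either case, (5.5) follows from (5.6).

**Step 2: The mean and the variance along the chain.** Take $I=I_\ell$ and $I'=I_{\ell+1}$. Primes denote quantities computed in $I'$, and $r=r_{\ell+1}$. Put
$$
F=\sum_j\varepsilon_j\{(x^I_{i_j})^2-(x^I_{i_j'})^2\}.
$$
Then
$$
\sum_{i\in U_{I'}}x_i^I=\frac{A-x_*\pm D}2,\qquad \sum_{i\in U_{I'}}(x_i^I)^2=\frac{T-x_*^2\pm F}2,
$$
with the plus signs for the left child.

The nonzero values set aside in $I'$ exceed $1$ in absolute value, so there are at most $r$ of them. By (5.4) and the Cauchy–Schwarz inequality, their squares sum to at most $\sqrt{rK}$, and $r\le\sqrt{2mr}$. Since $|x_*|\le\sqrt{2m}$ and $m\le3h$, we obtain
$$
\frac{|A'|}{\sqrt h}\le\frac{\sqrt3}2\frac{|A|}{\sqrt m}+C\Big(1+\frac{|D|}{\sqrt m}+\sqrt r\Big).
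$$
Similarly, $|K'-K/2|\le(|F|+x_*^2+\sigma^2)/2+\sqrt{rK}$. Divide by $\sqrt{K/2}$ to bound $|\sqrt{K'}-\sqrt{K/2}|$, and use $|\sqrt{2h\sigma^2}-\sqrt{m\sigma^2}|\le1$. This gives
$$
|H'|\le\frac{|H|}{\sqrt2}+C\Big(1+\frac{|F|}{\sqrt K}+\sqrt r\Big).
$$

We now use the subscript $\ell$ for quantities computed in $I_\ell$. Put
$$
g_\ell=|H_\ell|+\frac{|A_\ell|}{\sqrt{m_\ell}},\qquad \omega_\ell=1+\frac{|D_\ell|}{\sqrt{m_\ell}}+\frac{|F_\ell|}{\sqrt{K_\ell}}+\sqrt{r_{\ell+1}} .
$$
We have shown that $g_0=0$ and $g_{\ell+1}\le(\sqrt3/2)g_\ell+C\omega_\ell$. The triangle inequality for the Euclidean norm gives
$$
\sum_{\ell=0}^Lg_\ell^2\le C\sum_{\ell<L}\omega_\ell^2. \tag{5.7}
$$

**Step 3: Decomposition of the error.** The cut points of a block $I=\{k+1,\ldots,k+m\}$ are the integers $k,\ldots,k+m$. For a vector $w$ with average $\bar w_I$ on $I$, and a cut point $n$, put
$$
R_I(w,n)=\sum_{j=k+1}^n(w_j-\bar w_I).
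$$
Each $w_j$ has a coefficient of absolute value at most $1$ in this sum, so $|R_I(w,n)|\le\sum_{j\in I}|w_j|$.

Every cut point of a nonterminal block $I$ is a cut point of a child $I'$, and
$$
R_I(w,n)=R_{I'}(w,n)+\lambda\Big\{\sum_{j\in I^-}w_j-\sum_{j\in I^+}w_j\pm(\bar w_I-w_*)\Big\}. \tag{5.8}
$$
Here $w_*$ is the middle entry, and the term $\bar w_I-w_*$ is absent when $m$ is even. For $I'=I^-$, the identity holds with $\lambda=(n-k)/(2h)$ and the plus sign. For $I'=I^+$, it holds with $\lambda=(k+m-n)/(2h)$ and the minus sign. In both cases $0\le\lambda\le1/2$.

Let $X^I$ be the vector of the retained values in $I$, listed by position. Then $S_n=R_{I_0}(X^{I_0},n)$ and $G_n=R_{I_0}(Z,n)$. For $w=X^I$, the difference between the two sums in (5.8) is $D_I$. For $w=Z$, it is $\sigma\sqrt{2h}\,\xi_I$.

Apply (5.8) along the chain. At each step, replace $X^{I_\ell}$ by $X^{I_{\ell+1}}$ on $I_{\ell+1}$, which costs at most $r_{\ell+1}$. The average of $X^{I_\ell}$ is at most $\sqrt2$ in absolute value, by (5.4). Let $\Delta(I_L)$ be the maximum of $|S_n-G_n|$ over the cut points of $I_L$. We obtain
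$$
\Delta(I_L)\le\sum_{\ell<L}\big\{|D_\ell-\sqrt{W_\ell}\,\xi_\ell|+r_{\ell+1}+\sqrt2+|X_{*\ell}|+|\eta_\ell|\big\}+\rho^X+\rho^Z. \tag{5.9}
$$
Here $X_{*\ell}$ is the original value at the middle position of $I_\ell$, and $\eta_\ell=\bar Z_{I_\ell}-Z_{*\ell}$. Both are taken to be zero when $m_\ell$ is even. The last two terms are
$$
\rho^X=\max_n|R_{I_L}(X^{I_L},n)|,\qquad \rho^Z=\max_n|R_{I_L}(Z,n)| .
$$

Apply Lemma 5.2 conditionally on the draws made before step 3 of the algorithm. It gives $\rho^X\le\zeta\sqrt{T_L}$ with $Ee^{c\zeta^2}\le C$. Since $m_L\sigma^2\le1$, we have $T_L\le K_L\le2H_L^2+4$. Hence $\rho^X\le C(1+H_L^2+\zeta^2)$. Combining this with (5.5), (5.7) and (5.9), we get
$$
\Delta(I_L)\le C\Big[L+1+\zeta^2+\rho^Z+\sum_{\ell<L}\Big\{\xi_\ell^2+\frac{D_\ell^2}{m_\ell}+\frac{F_\ell^2}{K_\ell}+\frac{\tilde Q_\ell^2}{K_\ell}+r_{\ell+1}+|X_{*\ell}|+|\eta_\ell|\Big\}\Big]. \tag{5.10}
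$$

**Step 4: Exponential moments.** The right side of (5.10) contains nine random terms: $\zeta^2$, $\rho^Z$ and seven sums over $\ell$. We check that each such term $\Gamma$ satisfies $Ee^{c\Gamma}\le C^{L+1}$.

Let $\mathcal F_\ell$ be generated by the draws in the blocks of depth less than $\ell$. The four variables
$$
\xi_\ell,\qquad D_\ell/\sqrt{m_\ell},\qquad F_\ell/\sqrt{K_\ell},\qquad \tilde Q_\ell/\sqrt{K_\ell}
$$
are $\mathcal F_{\ell+1}$-measurable. Each of them, say $\chi$, satisfies $E(e^{c\chi^2}\mid\mathcal F_\ell)\le2$:

- The variable $\xi_\ell$ is conditionally standard normal.
- Given the pairs, $D_\ell$ is a sum of independent signs whose squared weights total at most $2T_\ell\le4m_\ell$.
- Given the pairs, $F_\ell$ is such a sum, with squared weights totalling at most $K_\ell$ by (5.4).
- For $\tilde Q_\ell$, use Lemma 5.1 and (5.4), conditionally on the middle unit.

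Successive conditioning bounds the exponential moment of each of the four corresponding sums by $2^L$.

The remaining terms are handled as follows.

- The sum of the $r_{\ell+1}$ is covered by Lemma 5.3, and $\zeta^2$ by Lemma 5.2.
- The middle positions are distinct and nonrandom. By Hoeffding's comparison of sampling without and with replacement for convex functions of a sum [9, Theorem 4],
$$
E\exp\Big(\sum_{\ell<L}|X_{*\ell}|\Big)\le\Big(N^{-1}\sum_ie^{|x_i|}\Big)^L\le(e+2\sigma^2)^L .
$$
- The $\eta_\ell$ are orthogonal contrasts of $Z$. They are therefore independent normal variables with variances at most $1$.
- The variable $\rho^Z$ is at most twice the largest absolute partial sum of a Gaussian walk with total variance $m_L\sigma^2\le1$. Lévy's inequality gives $Ee^{\rho^Z}\le C$.

By Hölder's inequality, $Ee^{c\Delta(I_L)}\le C^{L+1}$. Every $n\in\{0,\ldots,N\}$ is a cut point of one of the $2^L$ terminal blocks, so
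$$
Ee^{c\Delta}\le2^LC^{L+1}.
$$
The definition of $L$ gives $2^L\le1+2N\sigma^2$. Since $\tau=1/10$, the last bound is at most $(2+\sigma\sqrt N/\tau)^{C}$. Decreasing $c$ and using Jensen's inequality yields (3.2). The tail bound follows from Markov's inequality. ∎

### 5.4. Proof of Theorem 4.1

Put $R=N\sigma^2/\|x\|_p^2$ and $k_p=\sup_{t\ge1}(2t)^{p-2}e^{-t}$.

If $R<3k_pe^2$, apply (3.2) with $\tau$ replaced by $2\|x\|_p$, which exceeds $\tau$ by (2.2). The right side is then bounded in terms of $p$.

Otherwise, put $t=\frac12\log\{R/(3k_p)\}\ge1$ and $\tau'=\|x\|_p/t$. Separate the units according to whether $|x_i|\le\tau'/2$, and use $|x_i|\le\|x\|_p$. This gives
$$
\sum_ix_i^2e^{|x_i|/\tau'}\le e^{1/2}N\sigma^2+(2t)^{p-2}e^t\|x\|_p^2\le(e^{1/2}+1/3)N\sigma^2\le2N\sigma^2 .
$$
Hence $\tau'\ge\tau$. By (3.2) with $\tau'$ and Jensen's inequality,
$$
E\exp(c\Delta/\|x\|_p)\le(2+t\sqrt R)^{1/t}=\big(2+t\sqrt{3k_p}\,e^t\big)^{1/t}\le C_p .
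$$

For the last assertion, apply the bound with $2p$ in place of $p$, and use $\|x\|_{2p}^2\le\|x\|_\infty\|x\|_p$. ∎

### 5.5. Proof of Proposition 4.1

For (i), let $w=\lfloor\log N/(4b^2)\rfloor$. The sums of the $Z_j$ over $\lfloor N/w\rfloor$ disjoint windows of length $w$ are independent $\mathcal N(0,w\sigma^2)$ variables. With probability tending to one, one of them exceeds $\sigma\sqrt{w\log N}$. The centering term $w\bar Z$ is $o_P(\sigma)$, and every increment of $S$ over such a window is at most $b\sigma w$. With probability tending to one, we therefore have
$$
2\Delta\ge\sigma\big(\sqrt{w\log N}-bw-1\big)=\{1+o(1)\}\frac{\sigma\log N}{4b}.
$$

For (ii), comparing single increments gives $2\Delta\ge\|x\|_\infty-\max_j|Z_j-\bar Z|$. The last maximum is $O_P(\sqrt{\log N})$. ∎

### 5.6. Proof of Theorem 4.2

We use Sakhanenko's theorem [16] in the following form. Let $X_1',\ldots,X_N'$ be independent and centered, with $\lambda E|X_j'|^3e^{\lambda|X_j'|}\le EX_j'^2$ for all $j$. They can be coupled with independent centered normal variables $Z_j$ having the same variances, so that $\Delta'=\max_n|\sum_{j\le n}(X_j'-Z_j)|$ satisfies
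$$
Ee^{c\lambda\Delta'}\le1+\lambda\Big(\sum_jEX_j'^2\Big)^{1/2}.
$$
By (2.3), this applies to the SIR draws with $\lambda=1/(2\tau)$. Join this coupling to that of Algorithm 3.1 by making $X$ and $X'$ conditionally independent given $Z$. The maximum in Theorem 4.2 is then at most $\Delta+2\Delta'$. The result follows from (3.2) and the Cauchy–Schwarz inequality. ∎

### 5.7. Proof of Theorem 4.3

Given their empirical distribution, the $Y_j$ are successive draws without replacement from their own values. Apply Algorithm 3.1, which depends measurably on these values. The conditional law of $(G_n/\hat\sigma)$ does not depend on the empirical distribution. Interpolating with independent Brownian bridges therefore gives a bridge $B$ that is independent of it. On $\{\hat\sigma=0\}$, take any independent bridge.

Theorem 3.1 gives the conditional exponential bound. Theorem 4.1 bounds the conditional $p$th moment of the error by $C_p\sum_j|Y_j-\bar Y|^p$. Taking expectations completes the proof. ∎
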